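\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Diff}{\mathrm{Diff}_0M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\title{Bounded Generation of the Group of Diffeomorphisms by a Family of Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract} On a closed manifold of dimension at least four, we
characterize the families of vector fields whose rescaled flows give
every diffeomorphism isotopic to the identity in a uniformly bounded
number of steps. The sections of a completely nonholonomic distribution
always have this property, in every dimension starting from three.
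\end{abstract}

Throughout, $M$ is a closed connected $C^\infty$ manifold of dimension
$n$, $\Diff$ is the identity component of its diffeomorphism group, and
$e^{tf}$ is the flow of a smooth vector field $f$. For an open set
$U\subset M$, we write $\D(U)$ for the group of time-one maps of
isotopies with compact support in $U$. A \emph{path} is a continuous map
$[0,1]\to M$; an \emph{arc} is a smoothly embedded path.

Call a family $\F\subset\mathrm{Vec}M$ \emph{transitive} if the group
$\mathrm{Gr}\F$ generated by its flows is transitive on $M$. For such a
family, Agrachev and Caponigro \cite{AC08,AC09} showed that every
$P\in\Diff$ can be written as
$$
P=e^{a_1f_1}\circ\cdots\circ e^{a_Nf_N},\qquad a_i\in C^\infty(M),\
f_i\in\F. \eqno (1)
$$
We say that $\F$ \emph{generates boundedly} if a single $N$ serves for
all $P$. We say that $\F$ is \emph{uniformly transitive} if there is an
$m$ such that every path can be written as
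$$
\gamma(s)=e^{t_1(s)f_1}\circ\cdots\circ e^{t_m(s)f_m}(q), \eqno (2)
$$
with some $q\in M$, some $f_i\in\F$ and continuous real functions $t_i$.

\begin{theorem} Let $\F$ be a transitive family.

{\rm (a)} If $n\ge4$, then $\F$ generates boundedly if and only if it is
uniformly transitive.

{\rm (b)} If $n\ge3$ and $B\subset M$ is a smoothly embedded closed
ball, then {\rm (1)} holds with a single $N$ for all
$P\in\D(\mathrm{int}\,B)$.
\end{theorem}

\begin{corollary} Let $n\ge3$. For every completely nonholonomic
distribution $\Delta\subset TM$ there is an $N$ such that each
$P\in\Diff$ equals $e^{f_1}\circ\cdots\circ e^{f_N}$ for some sections
$f_1,\ldots,f_N$ of $\Delta$.
\end{corollary}

\begin{corollary} Suppose that $n\ge4$ and $\pi_1(M)$ is finite, or that
$M$ is $S^3$ or a three-dimensional lens space. Then every transitive
family contains fields $f_1,\ldots,f_N$, not necessarily distinct, for
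which the map
$$
C^\infty(M)^N\to\Diff,\qquad (a_1,\ldots,a_N)\mapsto
e^{a_1f_1}\circ\cdots\circ e^{a_Nf_N}
$$
is onto. If $n\ge3$ and $\pi_1(M)$ is infinite, some transitive family
does not generate boundedly.
\end{corollary}

\noindent{\bf Remark.} A uniform $N$ was known on a neighborhood of the
identity \cite{AC09}; for a general $P$ one subdivides an isotopy, and
the number of factors grows with the subdivision. See \cite{Ra} for a
discussion of this number as the number of switchings of a feedback
control, and \cite{GS} for generation on manifolds with boundary. For
$\F=\mathrm{Vec}M$ and $n\ne2,4$, bounded generation follows from the
work of Burago, Ivanov and Polterovich \cite{BIP} and Tsuboi
\cite{Ts09,Ts12}. Their results concern generating sets invariant under
conjugation. The factors in (1) do not form such a set, and most of our
work goes into estimating the cost of a conjugation.

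\medskip\noindent{\bf Remark.} The coordinate fields on a torus satisfy
(2) with $m=n$, so finite families can generate boundedly even when
$\pi_1(M)$ is infinite. Both parts of the Theorem fail for $n=2$, as an
example at the end of the paper shows. We do not know whether (a) holds
for $n=3$, nor whether Corollary~2 holds for three-manifolds with a
finite noncyclic fundamental group. Our bounds depend on $M$ and $\F$.

\bigskip From now on $\F$ is transitive. Let $\|P\|$ be the least $N$ in
(1). This length is symmetric and subadditive. The letter $C$ stands for
constants that depend only on $M$, $\F$ and auxiliary objects chosen
once and for all; diffeomorphisms of length at most $C$ are called
\emph{bounded}.

\begin{definition} A \emph{slide} along the $i$-th axis is a compactly
supported diffeomorphism of $\R^n$ that changes only the coordinate
$x_i$. A \emph{chart} is a smooth embedding $h:\R^n\to M$. For a
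compactly supported diffeomorphism $g$ of $\R^n$, we denote by $g^h$ the
map $hgh^{-1}$ extended by the identity to $M$.
\end{definition}

Fix an arc $J\subset M$ and put $c(A)=\inf\{\|Q\|:Q(A)\subset J\}$ for
$A\subset M$. The following estimate reduces our problem to a problem
about arcs.

\begin{lemma}[Main Lemma] Let $n\ge3$. For every chart $h$ and every
slide $\sigma$ along the first axis,
$$
\|\sigma^h\|\le C\Bigl(1+\sup_{I,E}c\bigl(h(I\times E)\bigr)\Bigr),
$$
where $I$ runs over compact intervals and $E$ over finite subsets of
$\R^{n-1}$ whose points have distinct last coordinates. The constant
does not depend on $h$ or $\sigma$.
\end{lemma}

Its proof follows Lemma~6. For $1\le k\le n$, let $S_k$ be the group of
time-one maps of compactly supported isotopies of $\R^n$ that preserve
$x_{k+1},\ldots,x_n$. Thus $S_1$ consists of all slides along the first
axis. Each $S_k$ equals its commutator subgroup: this is due to Thurston
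\cite{Th} for $k=n$ and to Rybicki \cite{Ry} in general.

\begin{lemma} Every element of $S_k$ is a product of six elements, each
conjugate in $S_k$ to a flow $e^{a\partial_1}$ with $a$ compactly
supported. Every element of $S_1$ is a product of six such flows.
\end{lemma}
{\bf Proof.} We use the displacement argument of \cite{BIP}. Write
$P=c_1\cdots c_m$, where $c_i=[u_i,v_i]=u_iv_iu_i^{-1}v_i^{-1}$. Choose
$g=e^{a\partial_1}$ whose powers carry a cube containing all the
supports to pairwise disjoint sets. With the notation
$x^{(i)}=g^ixg^{-i}$, put
$$
u=\prod_{i=1}^mu_i^{(i)},\qquad v=\prod_{i=1}^mv_i^{(i)},\qquad
w=\prod_{i=0}^{m-1}(c_{i+1}\cdots c_m)^{(i)}.
$$
Computing on each of the disjoint sets gives $P=[w,g][u,v]$. If
$g'=e^{a'\partial_1}$ moves the support of $g$ off itself, then
$[u,v]=[[u,g'],v]$. Hence $P$ is a product of two conjugates of
$g^{\pm1}$ and four conjugates of $g'^{\pm1}$. Finally, an element of
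$S_1$ takes a multiple of $\partial_1$ to a multiple of $\partial_1$.
\hfill$\square$

\medskip By a \emph{move} we mean the replacement of a path $\gamma(s)$
by $e^{t(s)f}(\gamma(s))$, with $f\in\F$ and $t$ continuous. Moves are
reversible, and applying $e^{af}$ to a path is a move. Uniform
transitivity says that a bounded number of moves makes any path
constant.

\begin{lemma} {\rm (i)} The group $\Diff$ is generated by the maps
$\sigma^h$, where $\sigma$ is a slide and $h$ is a chart. The length is
finite on $\Diff$ and bounded on a $C^1$-neighborhood of the identity.

{\rm (ii)} For a fixed chart $h$ and a fixed compact $K\subset\R^n$, the
maps $\sigma^h$, where $\sigma$ is a slide supported in $K$, are
bounded.

{\rm (iii)} There is $\varepsilon_0>0$ such that any two uniformly
$\varepsilon_0$-close paths differ by at most $C$ moves.
\end{lemma}
{\bf Proof.} By the Orbit Theorem \cite{Su}, the fields $Q_*f$ with
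$Q\in\mathrm{Gr}\F$, $f\in\F$ span every tangent space. So we can find
fields $X_j=b_jQ_{j*}f_j$, $j=1,\ldots,r$, that span every tangent
space, where $b_j$ has compact support in the image of a chart $k_j$ and
$k_{j*}\partial_1$ is a positive multiple of $Q_{j*}f_j$. Since
$e^{aQ_*f}=Qe^{(a\circ Q)f}Q^{-1}$, Lemma~2 gives
$\|\sigma^{k_j}\|\le6+2\|Q_j\|$ for all $\sigma\in S_1$.

The implicit function theorem provides smooth functions $t_j(x,y)$,
defined near the diagonal of $M\times M$ and zero on it, such that
$$
y=e^{t_r(x,y)X_r}\circ\cdots\circ e^{t_1(x,y)X_1}(x). \eqno (3)
$$
This proves (iii). Next we factor a diffeomorphism $P$ that is
$C^1$-close to the identity, as in \cite{AC09}. Put $y=P(x)$ in (3) and
let $P_j(x)$ be the result of the first $j$ flows. The $P_j$ are
$C^1$-close to the identity, hence are diffeomorphisms, and
$P_jP_{j-1}^{-1}$ moves each point along its $X_j$-trajectory. It
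therefore equals $\sigma^{k_j}$ for some $\sigma\in S_1$, and (i)
follows.

For (ii), take a linear isomorphism $L$ sending the $i$-th axis to the
first one. For a suitable sign of $\det L$, the disc theorem gives
$Q\in\Diff$ with $Qh=k_1L$ on a ball containing $K$. Then
$\sigma^h=Q^{-1}(L\sigma L^{-1})^{k_1}Q$ for all slides along the $i$-th
axis supported in $K$. \hfill$\square$

\medskip In particular, a sufficiently small smooth perturbation of an
arc is realized by a bounded diffeomorphism. Call a chart $h$
\emph{good} if $\sup\|\sigma^h\|<\infty$ over all slides $\sigma$. By
(ii), restricting any chart to an open cube, identified with $\R^n$
coordinate by coordinate, gives a good chart. We also fix $\eta>0$ such
that every compactly supported $g$ with $|Dg-\Id|\le4\eta$ is a product
of $n$ slides; to get them, replace the coordinates by the components of
$g$ one at a time.

\begin{lemma} For every chart $h$ and compact $K\subset\R^n$ there is
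$\delta>0$ such that $\|\sigma^h\|\le C$ for all slides $\sigma$
supported in $K$ with $|\sigma-\id|<\delta$. Here $C$ does not depend on
$h$ or $K$.
\end{lemma}
{\bf Proof.} Consider slides along the $i$-th axis and put
$V=h_*\partial_i$. Fix, independently of $h$, good charts
$h_1,\ldots,h_p$ such that every nonzero tangent vector of $M$ is, in
one of them, a positive multiple of $\partial_1+v$ with
$v\perp\partial_1$, $|v|<\eta$. Then $h(K)$ is covered by open sets
$O_1,\ldots,O_p$ such that on $O_j$, in the chart $h_j$, the field $V$
is proportional to $Z=\partial_1+v$, where $v\perp\partial_1$ is a
compactly supported field on $\R^n$ with $|v|<\eta$.

We straighten $Z$ on thin slabs. Take a $1$-periodic function $\tau_0$
with $|\tau_0'|\le3$ and $\tau_0'=1$ on $[0,2/3]$. For $b\in\{0,1/2\}$
put
$$
\tau(x_1)=\varepsilon\tau_0(x_1/\varepsilon+b),\qquad
\Psi(x)=e^{\tau(x_1)Z}\bigl(x-\tau(x_1)e_1\bigr).
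$$
The map $\Psi$ is compactly supported, preserves $x_1$, and satisfies
$$
D\Psi=\Id+\tau'\,(v\circ\Psi)\otimes dx_1+O(\varepsilon).
$$
For small $\varepsilon$ it is thus a product of $n$ slides, so
$h_j\Psi$ is a good chart with a constant independent of $h$. Moreover,
$\Psi_*\partial_1=Z$ wherever $\tau'=1$. Using both values of $b$, we
cover $h(K)$ by $2p$ open sets $W_l$, on each of which $V$ is parallel
to the first axis of one of these charts. A slide moves each point along
a segment contained in its support. Hence $\|\sigma^h\|\le C$ whenever
$\sigma$ is supported in some $h^{-1}(W_l)$.

In general $\sigma=\alpha^{-1}\beta$, where $\alpha=(\id+\sigma^{-1})/2$
and $\beta=(\id+\sigma)/2$. Each of these two slides has the form
$\id+ue_i$, with $u$ supported in $K$, $|u|<\delta$ and
$\partial_iu>-1/2$. Take functions $\rho_l\ge0$ compactly supported in
$h^{-1}(W_l)$, whose sum is at most $1$ and equals $1$ on $K$. For small
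$\delta$ the maps $\beta_l=\id+(\rho_1+\cdots+\rho_l)ue_i$ are slides,
and $\beta_{l-1}^{-1}\beta_l$ is supported in $h^{-1}(W_l)$. So
$\sigma^h$ is a product of $4p$ bounded factors. \hfill$\square$

\begin{lemma} Let $X$ be a closed connected Riemannian manifold with
finite fundamental group, $x_0\in X$ and $\varepsilon>0$. There is an
$m$ such that every path in $X$ is joined to the constant path $x_0$ by
a chain of $m$ paths in which consecutive ones are uniformly
$\varepsilon$-close.
\end{lemma}
{\bf Proof.} Passing to the universal cover, we may assume that $X$ is
simply connected. Every path is $\varepsilon$-close to a path in the
$1$-skeleton of a fixed fine triangulation. Fix a homotopy from the
inclusion of this skeleton to the constant map $x_0$. It is uniformly
continuous, so one subdivision of it serves for all paths.
\hfill$\square$

\medskip Any two arcs differ by an element of $\Diff$, so a change of
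$J$ alters $c$ by a bounded amount. We now identify $\R^n$ with the
image of a fixed good chart and take $J=\{se_1:1\le s\le2\}$.

\begin{lemma} Let $n\ge3$ and let $A\subset J$ be a finite union of
closed segments. Let $g$ be an orientation preserving embedding of a
neighborhood of $A$ in $\R^n$ that fixes the points of the first axis.
Then $g$ agrees near $A$ with a bounded diffeomorphism.
\end{lemma}
{\bf Proof.} Write $Dg(se_1)=\Lambda(s)U(s)$, where
$\Lambda(s)\in SO(n)$, the matrix $U(s)$ is upper triangular with
positive diagonal, and both fix $e_1$. Keeping these properties and the
values near $A$, extend $\Lambda$ and $U$ smoothly to $s\in[1/2,3]$. We
realize each of them as the differential along $J$ (and slightly beyond)
of a bounded diffeomorphism fixing that part of the axis.

The matrix $U(s)$ is a product of fewer than $n^2$ matrices
$\exp(c_{ij}(s)E_{ij})$ with $i\le j$, $j\ge2$, where $E_{ij}$ are the
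matrix units and $c_{ij}$ are smooth. Each factor is realized by a
slide: the time-one map of $c_{ij}(x_1)x_j\partial_i$, cut off away from
$J$.

The matrix $\Lambda$ is realized by $x\mapsto\Lambda(|x|)x$, because
$\Lambda'(s)e_1=0$. Since $\pi_1(SO(n))$ is finite, Lemma~5 presents
$\Lambda$ as a product of a fixed number of smooth paths $\Lambda_l$ in
a prescribed small neighborhood of $\Id$. Extend them within this
neighborhood so that $\Lambda_l=\Id$ outside $[1/4,4]$. Apply the
factorization given by (3) to the rotations $\Lambda_l(s)$ of
$S^{n-1}$, using fixed fields supported in flow boxes of the sphere. The
factors depend smoothly on $s$ and are trivial where $\Lambda_l=\Id$.
Thus $x\mapsto\Lambda_l(|x|)x$ is a product of a fixed number of slides
in fixed charts of the form (flow box)$\times$(radius), with supports in
fixed compact sets. It is bounded by Lemma~3(ii).

We may therefore assume that $Dg=\Id$ on the axis near $A$. Write
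$x=(x_1,y)$; then $g(x)-x=O(|y|^2)$ and $Dg-\Id=O(|y|)$. With suitable
cut-off functions $\chi,\rho$, the map
$x+\chi(x_1)\rho(y/\varepsilon)(g(x)-x)$ agrees with $g$ near $A$ and
tends to the identity in $C^1$ as $\varepsilon\to0$. \hfill$\square$

\medskip\noindent{\bf Proof of the Main Lemma.} Let $m$ be the supremum
in the statement; we may assume it finite. Choose $I$ so that $\sigma$
is supported in the interior of the cube $I^n$. Take $\delta<1$ from
Lemma~4 for the cube $K$ obtained by enlarging $I$ by $1$ at both ends.

Cover $I^{n-1}$ by $2^{n-1}$ finite families of disjoint open cubes of
side less than $\delta$, and take a subordinate partition of unity
$\rho_j(y)$, one function for each family. The maps
$\sigma_j=\id+(\rho_1+\cdots+\rho_j)(y)(\sigma-\id)$ are slides. Passing
to the factors $\sigma_{j-1}^{-1}\sigma_j$, we may assume that $\sigma$
is supported in $I\times\bigcup B_\alpha$, where the $B_\alpha$ are the
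cubes of one family. Choose $y_\alpha\in B_\alpha$ with distinct last
coordinates and put $E=\{y_\alpha\}$.

Applying the definition of $m$ to a slightly larger interval, we get $Q$
with $\|Q\|\le m$ and $Qh(s,y_\alpha)=\psi_\alpha(s)e_1\in J$ for $s$
near $I$. Near $I\times\{y_\alpha\}$ define
$l(s,y)=(\psi_\alpha(s),L_\alpha(y-y_\alpha))$, with a linear
isomorphism $L_\alpha$ chosen so that $Qhl^{-1}$ preserves orientation.
By Lemma~6, there is a bounded $G$ such that $Qh=Gl$ on a neighborhood
$O$ of $I\times E$. The map $l$ preserves the direction of the first
axis. Hence for any $\sigma'\in S_1$ supported in $O$, the map
$l\sigma'l^{-1}$ is a slide in our good chart, and
$$
\|\sigma'^h\|=\|Q^{-1}G\,(l\sigma'l^{-1})\,G^{-1}Q\|\le2m+C. \eqno (4)
$$

It remains to squeeze the support of $\sigma$ into $O$. Inside each
$B_\alpha$, contract a large compact subcube towards $y_\alpha$, one
coordinate at a time. Multiply the contracting fields by a cut-off
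function of $x_1$ equal to $1$ on $I$. This gives a product $\kappa$ of
$n-1$ slides, supported in $K$ and each moving points by less than
$\delta$, such that $\sigma'=\kappa\sigma\kappa^{-1}$ belongs to $S_1$
and is supported in $O$. By Lemma~4, $\|\kappa^h\|\le C$, however thin
$O$ is. Now apply (4). \hfill$\square$

\begin{lemma} Let $n\ge3$. If $c$ is bounded on the set of all arcs in
$M$, then $\F$ generates boundedly.
\end{lemma}
{\bf Proof.} A finite union of disjoint arcs lies in a single arc, so by
the Main Lemma all maps $\sigma^h$ are bounded. Put
$\nu(P)=\sup_{Q\in\Diff}\|QPQ^{-1}\|$. This function is subadditive,
invariant under conjugation, and finite by Lemma~3(i). By Lemma~2 it is
bounded on $\D(h(\R^n))$, uniformly over all charts $h$.

For $n\ne2,4$ the group $\Diff$ is uniformly simple \cite{Ts09,Ts12}:
there is a $k$ such that, for any $g\ne\id$, every element is a product
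of at most $k$ conjugates of $g^{\pm1}$. So $\nu$ is bounded.

For $n=4$ we argue directly. Fix a handle decomposition of $M$. Let $H$
and $W$ be the interiors of the unions of the handles of index at most
$1$ and at most $2$, respectively. Then $H\cong H_0\times\R$, where
$H_0$ is the interior of a three-dimensional handlebody. An element of
$\D(H)$ is a product of commutators \cite{Th}, and after a conjugation
all their entries are supported in a fixed compact subset of $H$. The
computation in Lemma~2 then applies with fixed $g,g'$ that translate
along $\R$. Hence $\nu$ is bounded on $\D(H)$.

Let $L\subset W$ be the union of the cocores of the $2$-handles, and
$L'$ a disjoint parallel copy. Denote by $\mathcal A$ the group of
time-one maps of compactly supported isotopies of $W$ that preserve the
set $L$, and define $\mathcal A'$ likewise for $L'$. Cutting off the
generating field near $L$, we write an element of $\mathcal A$ as a
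product of a map supported, with its isotopy, in disjoint balls and an
element of $\D(W\setminus L)$. Disjoint closed balls lie in one chart,
and compact subsets of $W\setminus L$ can be isotoped into $H$. So $\nu$
is bounded on $\mathcal A$, and similarly on $\mathcal A'$.

Let $P_t$ be a compactly supported isotopy of $W$. After a small
perturbation, which changes $\nu(P_1)$ by at most $C$, the surface
$P_t(L')$ is transverse to $L$ except at finitely many finger moves and
Whitney moves. A transverse stretch of this path of surfaces is induced
by an isotopy preserving $L$. We use the standard rearrangement
\cite[\S4]{Qu} (see also \cite{GGH}): such a path is homotopic, with
fixed ends, to one in which all finger moves take place first, in
disjoint balls, and all Whitney moves afterwards, in disjoint balls, the
path being transverse to $L$ at other times. Recall the reason. A finger
move takes place in an arbitrarily thin neighborhood of an arc joining
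the two surfaces. This arc can be carried back through transverse
stretches, and generically it misses the arcs and Whitney discs of the
earlier moves, since $1+2<4$. Whitney moves are treated by reversing
time.

The new path is induced by an ambient isotopy whose time-one map $Q$ is
a product of at most three elements of $\mathcal A$ and two maps
supported, with their isotopies, in disjoint balls. By isotopy extension
with parameters, $Q^{-1}P_1\in\mathcal A'$. Thus $\nu$ is bounded on
$\D(W)$.

Finally, $M\setminus W$ is a regular neighborhood of a graph $\Gamma$,
and compact subsets of $M\setminus\Gamma$ can be isotoped into $W$. For
any isotopy $P_t$ of $M$, the two-dimensional track of $\Gamma$ misses a
generic isotopic copy $\Gamma'$ of $\Gamma$. Cutting off the generating
field outside a neighborhood of the track gives $P_1=P'P''$, with
$P'\in\D(M\setminus\Gamma')$ and $P''\in\D(M\setminus\Gamma)$. Both
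factors are conjugate to elements of $\D(W)$. \hfill$\square$

\medskip In dimension three, general position does not untie arcs.
Instead we braid them, by a variant of Alexander's construction
\cite{Al}, and pull the braided arc along itself.

\begin{lemma} {\rm (i)} Let $\gamma$ be an arc in $\R^2\times\R$ or
$\R^2\times S^1$, with coordinates $(x,y,z)$. Let $\theta=\arg(x+iy)$
and $\lambda\ge0$. After an arbitrarily small perturbation, $\gamma$ is
carried by a compactly supported isotopy preserving $z$ to an arc that
misses $\{x=y=0\}$ and satisfies $\dot\theta>\lambda|\dot z|$.

{\rm (ii)} Let $\varphi:\R^2\times S^1\to S^1=\R/2\pi\mathbb Z$ be the
projection and $\gamma$ an arc with $\dot\varphi>0$. Let
$\zeta:[0,\infty)\to\R^2\times S^1$ be a smooth injective curve with
$\dot\varphi=1$, disjoint from $\gamma$. Then a compactly supported
isotopy preserving $\varphi$ carries $\gamma$ into $\zeta$.
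\end{lemma}
{\bf Proof.} (i) We may assume that $z(s)$ has finitely many critical
points and that $(x(s),z(s))$ is an immersion whose only
self-intersections are finitely many transverse interior double points.
Call the corresponding values of $s$ crossings. Given $\varepsilon>0$,
choose regular points $s_j$ of $z$, with distinct values $z(s_j)$, that
cut $[0,1]$ into intervals shorter than $\varepsilon$, each containing
at most one crossing; no $s_j$ is a crossing. A shear
$x\mapsto x+u(z)$ makes all $s_j$ simple zeros of $x(s)$. Add a small
generic constant to $u$. Then all zeros are simple, none is a crossing
or an end, and the intervals into which they cut $[0,1]$ have the same
two properties. Rescale $y$ so that $|y|<|x|$ at the crossings.

Choose a smooth increasing function $\theta(s)$ such that $\cos\theta$
has the same zeros and sign as $x$, and $\tan\theta=y/x$ at the
crossings. Consecutive prescribed values of $\theta$ differ by more than
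$\pi/4$, so we can have $\dot\theta>1/(2\varepsilon)$ everywhere. The
function $r=x/\cos\theta$ is smooth and positive. The difference
$r\sin\theta-y$ vanishes at the crossings, so it equals $v(x(s),z(s))$
for a smooth function $v$. The shear $y\mapsto y+v(x,z)$ gives the arc
$(r\cos\theta,r\sin\theta,z)$. The function $z(s)$ has not changed, so
the required inequality holds for small $\varepsilon$. All the maps used
are flows preserving $z$ and can be cut off far from the arc.

(ii) Join the end of $\gamma$ to a long initial piece of $\zeta$,
keeping $\dot\varphi>0$. By general position we get an embedded curve
$\xi$. Parametrize it so that $\dot\varphi=1$ and
$\gamma=\xi|_{[0,b]}$. If the piece is long enough,
$\xi([2\pi k,2\pi k+b])$ lies in $\zeta$ for some integer $k$. Let $R_t$
be the rotation of the factor $S^1$. The arcs
$$
s\mapsto R_{-t}\,\xi(s+t),\qquad 0\le s\le b,\quad 0\le t\le2\pi k,
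$$
form an isotopy during which no point changes its value of $\varphi$.
Extend its velocity to a compactly supported time-dependent field
tangent to the fibers of $\varphi$. \hfill$\square$

\medskip We shall fragment an isotopy $\Phi_t$ that preserves a
circle-valued function $\varphi$ as follows. For a partition of unity
$\rho_j$ on the circle, put
$$
\Phi^j_t(x)=\Phi_{t(\rho_1+\cdots+\rho_j)(\varphi(x))}(x). \eqno (5)
$$
The isotopies $(\Phi_t^{j-1})^{-1}\Phi_t^j$ preserve $\varphi$, are
supported over the supports of the $\rho_j$, and have product $\Phi_t$.

\begin{lemma} Let $n\ge3$. Then $c$ is bounded on the arcs contained in
our good chart $\R^n$, and on the arcs in $M$ of sufficiently small
diameter.
\end{lemma}
{\bf Proof.} The second assertion follows from the first: cover $M$ by
the interiors of finitely many closed balls and move each ball into the
chart by a fixed diffeomorphism. Note that a shear, which adds to one
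coordinate a function of the others, agrees with a slide on any compact
set. So does the multiplication of one coordinate by a positive function
of the others.

Let $n\ge4$. Perturb the given arc and $J$ so that any $n-1$ of their
$2n$ coordinate functions define an embedding of $[0,1]$; this is
possible because $n-1\ge3$. Now replace the coordinate functions of the
first arc by those of the second, one at a time. At each step the
required increment is a smooth function of the other $n-1$ coordinates,
so $n$ shears suffice.

Let $n=3$. An arc with $\dot z\ne0$ is carried into $J$ by three shears:
two put it on a line $y=0$, $x=\alpha z+\beta$, with $\alpha\ne0$ and
$1<x<2$ on the arc, and the third makes $z=0$. If $h\in S_2$, the arcs
forming $h(I\times E)$ in the Main Lemma lie in distinct planes
$z=\mathrm{const}$. After a slight tilt they lie in a single arc with
$\dot z\ne0$. Hence the Main Lemma and Lemma~2 show that the whole group
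$S_2$ is bounded.

Next consider an isotopy that preserves $\theta=\arg(x+iy)$ and has
compact support off the $z$-axis. By (5), it is a product of four such
isotopies supported in the half-spaces $\pm x>0$, $\pm y>0$. An isotopy
of this kind in $\{x>0\}$ is conjugated into $S_2$ by the map
$y\mapsto y/x$ followed by a quarter turn about the $x$-axis. A quarter
turn is a product of three shears, so on the support of the isotopy this
conjugation is realized by four slides. The other half-spaces differ by
quarter turns about the $z$-axis. So the time-one maps of all these
isotopies are bounded.

By Lemma~8(i), a bounded diffeomorphism takes any arc to one with
$\dot\theta>0$. Apply Lemma~8(ii) to the complement of the $z$-axis,
with $\varphi=\theta$ and $\zeta$ a helix of very small radius about
this axis. A second bounded diffeomorphism takes the arc into the helix,
where $\dot z\ne0$. \hfill$\square$

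\medskip\noindent{\bf Proof of the Theorem.} (b) Each $h\in S_n$ is a
chart with image $\R^n$. By Lemma~9 and the Main Lemma, all conjugates
of slides by elements of $S_n$ are bounded, and by Lemma~2 so is
$S_n=\D(\R^n)$. A fixed diffeomorphism moves $B$ into $\R^n$.

(a) Suppose that $\F$ generates boundedly; for this direction $n\ge3$ is
enough. Every path is $\varepsilon_0$-close to an arc, and every arc is
the image of a fixed parametrized arc under an element of $\Diff$. The
fixed arc is made constant by finitely many moves, by Lemma~3(iii). So a
bounded number of moves makes any path constant.

For the converse, we claim that the result $e^{t(s)f}(\gamma(s))$ of a
move applied to an arc $\gamma$ is a uniform limit of arcs $Q\gamma$
with $\|Q\|\le C$. The pairs $(x,e^{\tau f}(x))$ are the image of an
$(n+1)$-manifold in $M\times M$, while the pairs
$(\gamma(s),\gamma(s'))$ with $s\ne s'$ form a surface. Since $n+3<2n$,
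by transversality an arbitrarily small perturbation of $\gamma$ puts its
distinct points on distinct trajectories of $f$. Then the formula
$$
a_0\bigl(e^{\tau f}(\gamma(s))\bigr)=t(s),\qquad |\tau|\le1+\max|t|,
$$
defines a continuous function on a compact subset of $M$. Take
$a\in C^\infty(M)$ with $|a-a_0|<\delta<1$ on this subset. Then
$e^{af}(\gamma(s))=e^{\tilde t(s)f}(\gamma(s))$ with
$|\tilde t-t|<\delta$, which proves the claim.

If $\F$ is uniformly transitive, $m$ moves make any arc constant. Each
move is continuous in the uniform metric. Applying the claim $m$ times,
we find a diffeomorphism of length at most $Cm$ that makes the diameter
of the arc as small as we please. Lemmas~9 and~7 finish the proof.
\hfill$\square$

\medskip\noindent{\bf Proof of Corollary 1.} Let $\F$ be the space of
sections of $\Delta$. It is transitive by the Rashevskii--Chow theorem,
and $\Delta$ has rank at least two. Every arc tangent to $\Delta$, or
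\emph{horizontal} arc, is a trajectory of a section.

Let $n\ge4$. A reparametrized horizontal arc is obtained from a constant
path by one move. By the Theorem and Lemma~3(iii), it suffices to
approximate any path uniformly by such paths. The Rashevskii--Chow
theorem gives an approximation by a broken trajectory, whose pieces are
embedded integral arcs of sections. Inserting very short pieces, we may
assume that the two velocities at a corner never have opposite
directions.

We remove self-intersections piece by piece. Suppose that the part $\xi$
up to a corner $q$ is embedded and that the next piece follows the
section $g$. Take a function $x$ with positive derivative along both
velocities at $q$. The sections along which $x$ increases near $q$ are
bracket generating there. By Krener's theorem \cite{AS}, the points
reached from $q$ along their arbitrarily short forward broken
trajectories form a set with nonempty interior. The trajectories of $g$
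that meet $\xi$ fill a set of measure zero. So we can insert a very
short broken trajectory that ends outside this set, and then follow $g$.
The longer curve is embedded, since $x$ increases along it near $q$ and
its last piece misses $\xi$. Later pieces are displaced as little as we
wish. At the end, round each corner by interpolating linearly between
the two sections during a very short time. A fixed function still
increases along the curve near each former corner, so the result is a
horizontal arc.

Let $n=3$. One flow of a section contracts a horizontal arc to an
arbitrarily short one. By Lemmas~9 and~7, it suffices to make any arc
$\gamma$ horizontal by a bounded diffeomorphism. We may assume that
$\Delta$ has rank two. In a local frame $X_1,X_2,X_3$ with $X_1,X_2$
spanning $\Delta$, write $[X_1,X_2]\equiv\lambda X_3\pmod\Delta$. The
distribution is contact outside $Z=\{\lambda=0\}$. Using finitely many
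frames, form the countable family of surfaces $\{\mu=0,\ d\mu\ne0\}$,
where $\mu$ is $\lambda$ or an iterated derivative of $\lambda$ along
the frame. Perturb $\gamma$ so that it is transverse to these surfaces,
has no end on them, and misses the curves along which two of them meet
transversally.

Let $q\in\gamma\cap Z$. Some iterated derivative of $\lambda$ along
$X_1,X_2$ is nonzero at $q$, for otherwise all brackets of $X_1,X_2$
would belong to $\Delta$ at $q$. A shortest such derivative shows that
one of our surfaces passes through $q$ with a tangent plane
$\ker l\ne\Delta_q$. All our surfaces through $q$ have this tangent
plane. If $\lambda$ vanishes at $q$ to order $k$, the differentials at
$q$ of its derivatives of order $k-1$ are therefore multiples of $l$.
So its leading Taylor term is a nonzero multiple of $l^k$. In
coordinates centered at $q$, each cone $|l(x)|\ge\varepsilon|x|$ thus
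meets $Z$ near $q$ only at $q$. Consequently $\gamma\cap Z$ is finite.
Moreover, $\gamma$ and a suitable horizontal curve through $q$ are both
graphs over the coordinate $l$ inside such a cone. Interpolating between
them in a tiny ball makes $\gamma$ horizontal near $q$ and creates no
new points of $\gamma\cap Z$.

Add further subdivision points, including the ends, so that all subarcs
are short, and make $\gamma$ horizontal near these points by isotopies
in tiny balls disjoint from $Z$. What is left are disjoint short arcs in
the contact region, horizontal near their ends. By Legendrian
approximation \cite[\S3.3.1]{Ge}, each is made horizontal by an isotopy
that is fixed near its ends and supported in an arbitrarily thin
neighborhood of it. We have used two rounds of isotopies, and in each
round the supports are small and disjoint. Group them according to a
fixed finite cover of $M$ by balls. By part (b) of the Theorem, each
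round is bounded. \hfill$\square$

\medskip\noindent{\bf Proof of Corollary 2.} The finitely many fields of
$\F$ involved in (3) form a transitive family, so we may assume that
$\F$ is finite. It is enough to prove bounded generation: the required
sequence is then the list of elements of $\F$, repeated sufficiently
many times. For $n\ge4$, apply Lemmas~5 and~3(iii) and the Theorem.

Let $M$ be the quotient of $S^3\subset\mathbb C^2$ by
$(w_1,w_2)\mapsto(e^{2\pi i/p}w_1,e^{2\pi iq/p}w_2)$, where $p\ge1$. The
set $M_1=\{w_1\ne0\}$ is a copy of $\R^2\times S^1$, with $z=p\arg w_1$
and $\theta=\arg w_2-q\arg w_1$. The set $M_2=\{w_2\ne0\}$ is another
copy, with the projection $\varphi=p\arg w_2$ to the circle. On their
intersection $\varphi=p\theta+qz$.

An isotopy that is supported in a fixed closed solid torus and preserves
its meridian discs has a bounded time-one map, by (5) and part (b) of
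the Theorem. The same is true of any isotopy that is compactly supported
in $M_1$ and preserves $z$. Indeed, it is conjugated into a fixed solid
torus in $M_1$ by a radial expansion away from the circle $\{w_1=0\}$.
This expansion preserves $z$, and it is bounded, since it is supported
in a fixed tube about the circle and preserves the meridian discs of the
tube. The same argument applies to $M_2$ and $\varphi$.

A generic arc lies in $M_1$. By Lemma~8(i) with $\lambda=|q|/p$, a
bounded diffeomorphism takes it to an arc in $M_1\cap M_2$ with
$\dot\varphi>0$. Let $\zeta$ be a helix of very small radius about
$\{w_2=0\}$, along which $z$ increases very slowly within a very short
interval. By Lemma~8(ii), a bounded diffeomorphism takes the arc into
$\zeta$, which has small diameter. Now apply Lemmas~9 and~7.

If $\pi_1(M)$ is infinite, take a finite family that spans all tangent
spaces and whose fields are supported in closed balls. A move changes
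the diameter of the lift of a path to the universal cover by a bounded
amount, whereas these diameters are unbounded. (The same obstruction is
used for homeomorphism groups in \cite{MR}.) So the family is not
uniformly transitive and does not generate boundedly. \hfill$\square$

\medskip\noindent{\bf Example.} On $S^2=\mathbb C\cup\{\infty\}$, let
$\F$ consist of $\partial_x$, $\partial_y$ and their images under
$w\mapsto1/w$. It is uniformly transitive by Lemmas~5 and~3(iii). For
nonzero tangent vectors $v,v'$ at distinct points $w,w'$, the angle
$\omega=\arg\bigl(vv'/(w-w')^2\bigr)$ is M\"obius invariant. For
$P\in\mathrm{Diff}_0S^2$, the difference $\omega\circ P-\omega$ has a
continuous real lift, and the oscillation of this lift is subadditive in
$P$. Along the flow of $a\partial_x$, each of $v$, $v'$, $w-w'$ stays in
the upper half-plane, in the lower half-plane, or on a real ray. The
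other three fields are M\"obius images of $\partial_x$, so the
oscillation is at most $8\pi\|P\|$. Let $P$ rotate the circle $|w|=r$ by
an angle equal to $2\pi k$ for $r\le1$ and to $0$ for $r\ge2$. Comparing
$(w,w')=(0,3)$ with $(w,w')=(4,3)$, we see that the oscillation is at
least $2\pi k$. Hence $\|P\|\ge k/4$, although all these maps are
supported in one disc.

\end{document}
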